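\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}

\title[Finiteness of the induced distance on surfaces]{Finiteness of the induced distance on surfaces in\\ 3D contact sub-Riemannian manifolds}
\author{Claude}
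\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $C^2$ sphere in a tight 3D contact sub-Riemannian manifold has finite diameter for the induced length distance, whatever its characteristic set. Barilari, Boscain and Cannarsa had shown that this distance is finite when the characteristic points are isolated. The regularity is sharp: we construct a $C^{1,1}$ sphere in the Heisenberg group, with only two characteristic points, on which any two distinct leaves are at infinite distance. For closed $C^2$ surfaces of any topology, in any 3D contact sub-Riemannian manifold, we give necessary and sufficient conditions for the induced distance to be finite, and for it to be bounded.
\end{abstract}

\maketitle

{\small\noindent\textbf{Keywords:} contact geometry, sub-Riemannian geometry, length space, characteristic foliation, tightness, Heisenberg group.}

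\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A connected surface in a Riemannian manifold becomes a metric space once distances are measured along curves that stay in the surface. The same recipe applies to a surface $S$ in a smooth 3-manifold $M$ carrying a smooth contact distribution $D$ with a smooth metric $g$. The admissible curves are now the \emph{horizontal} ones, that is, the Lipschitz curves tangent to $D$ almost everywhere. The \emph{induced distance} is
\[
d_S(x,y)=\inf\Big\{\int_0^1|\dot\gamma|_g\,dt \ \Big|\ \gamma:[0,1]\to S \text{ horizontal},\ \gamma(0)=x,\ \gamma(1)=y\Big\}.
\]
This infimum may well be $+\infty$. We say that $d_S$ is \emph{finite} if this never happens, and \emph{bounded} if $\sup d_S<+\infty$.

Horizontal curves in $S$ are indeed scarce. Let $\Sigma(S)$ be the closed set of \emph{characteristic points}, where $T_pS=D_p$, and call the other points \emph{regular}. On the regular set, the line field $TS\cap D$ integrates to the \emph{characteristic foliation}. A horizontal curve can change leaf only by passing through $\Sigma(S)$.

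Barilari, Boscain and Cannarsa \cite{BBC} began the search for necessary and sufficient conditions for $d_S$ to be finite. Their main global result \cite[Thm.~1.4]{BBC} is that $d_S$ is finite if $D$ is tight and coorientable and $S$ is a $C^2$ sphere with isolated characteristic points. Here we remove the assumption on the characteristic set, strengthen the conclusion, and show that the regularity cannot be lowered. We also obtain necessary and sufficient conditions on all closed surfaces.

\subsection{Main results}

Surfaces are embedded and without boundary, and the word \emph{leaf} always refers to a one-dimensional leaf. A \emph{semi-leaf} is a maximal unit speed curve $\gamma:[0,b)\to S\setminus\Sigma(S)$ running along a leaf, and a \emph{leaf arc} is the restriction of a semi-leaf to a compact interval. The semi-leaf is \emph{finite} or \emph{infinite} according to its length $b$. In particular, the semi-leaves of a periodic leaf are infinite. If a semi-leaf converges, its limit is a characteristic point, called a \emph{limit point} of the leaf.

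We start from a local estimate. It holds at every characteristic point, isolated or not, and it is uniform over all nearby leaves.

\begin{proposition}\label{prop:local}
Let $p$ be a characteristic point of a $C^2$ surface $S$ in a 3D contact sub-Riemannian manifold, and let $\eps>0$. Then $p$ has a neighbourhood $U$ in $S$ such that
\begin{enumerate}[(i)]
\item every leaf arc contained in $U$ has length less than $\eps$;
\item $d_S(p,q)<\eps$ for every $q\in U\cap\Sigma(S)$.
\end{enumerate}
\end{proposition}

In particular, on a compact $C^2$ surface a semi-leaf is finite if and only if it converges, as was known from \cite[Prop.~1.3]{BBC}.

Our first global result reads the behaviour of $d_S$ off the topology of the foliation. It involves the \emph{sided contours}. These are closed polygons made of leaves and characteristic points, each taken with a side on which the nearby leaves run all the way around it; see Definition~\ref{def:chain}. A compact $C^2$ surface turns out to have finitely many of them. We call \emph{classes} the equivalence classes of the relation $d_S(x,y)<+\infty$.

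\begin{theorem}\label{thm:criterion}
Let $S$ be a compact connected $C^2$ surface in a 3D contact sub-Riemannian manifold, and let $\Gamma_1,\dots,\Gamma_k$, with $k\geq0$, be its sided contours.
\begin{enumerate}[(a)]
\item The distance $d_S$ is bounded if and only if every leaf has a limit point at both extremities. In this case the lengths of the leaves are uniformly bounded.
\item The distance $d_S$ is finite if and only if every leaf has a limit point and $[\Gamma_1],\dots,[\Gamma_k]$ are linearly independent in $H_1(S;\Z/2)$. More precisely, if every leaf has a limit point, then the number of classes is
\begin{equation}\label{eq:count}
1+k-\dim\operatorname{span}_{\Z/2}\{[\Gamma_1],\dots,[\Gamma_k]\}.
\end{equation}
\end{enumerate}
\end{theorem}

No orientability is required of $S$ or of $D$. The two conditions are different, as a torus described in Section~\ref{sec:torus} shows.

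Our main theorem concerns tight distributions, whose definition is recalled in Appendix~\ref{app:tight}.

\begin{theorem}\label{thm:sphere}
Let $(M,D,g)$ be a tight 3D contact sub-Riemannian manifold, and let $S\subset M$ be a $C^2$ surface homeomorphic to a sphere. Then the lengths of the semi-leaves of $S$ are uniformly bounded, and $(S,d_S)$ is a complete geodesic metric space of finite diameter.
\end{theorem}

An overtwisted manifold contains a smooth sphere with a periodic leaf, and such a leaf is a class by itself. We therefore obtain the following.

\begin{corollary}\label{cor:tight}
For a 3D contact sub-Riemannian manifold, the following are equivalent: $D$ is tight; $d_S$ is finite for every $C^2$ sphere $S$; $d_S$ is bounded for every $C^2$ sphere $S$.
\end{corollary}

The characteristic foliation is still well defined on a $C^{1,1}$ surface, where it is directed by a Lipschitz vector field. One may thus ask whether Theorem~\ref{thm:sphere} extends to this class. It does not, even for isolated characteristic points.

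\begin{theorem}\label{thm:sharp}
The Heisenberg group, and in fact every 3D contact sub-Riemannian manifold, contains a $C^{1,1}$ sphere $S$ with the following properties. It has exactly two characteristic points, and it is $C^\infty$ away from them. Every leaf runs from one of them to the other, and every semi-leaf has infinite length. Consequently, two distinct points of $S$ are at finite induced distance only if they lie on the same leaf.
\end{theorem}

\subsection*{Previous literature}
The closest work is \cite{BBC}. Besides the theorem quoted above, it contains a sufficient condition for finiteness \cite[Prop.~5.1]{BBC}, for surfaces with isolated characteristic points and a global characteristic vector field: there should be no periodic leaf, no nontrivial recurrent leaf and no sided contour. The proof decomposes the flow into cells, which requires finitely many singular trajectories. From that paper we take the use of center manifolds, the role of sided contours, and the idea of contradicting tightness by closing up a leaf.

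Bellini and Boscain \cite{BB} showed that, for a Morse--Smale characteristic foliation, $d_S$ is finite exactly when there is no periodic leaf. They also showed that in positive genus both behaviours occur on open sets of embeddings. The reformulation of \cite[Thm.~1.4]{BBC} as a characterisation of tightness is theirs \cite[Thm.~1.1]{BB}. It is stated there for all spheres, with a reference to \cite{BBC}, where the characteristic points are assumed to be isolated. Corollary~\ref{cor:tight} establishes it in that generality.

Characteristic sets can be complicated. Serraille and Stoki\'c \cite{SS} realise any compact subset of an interval as the characteristic set of a smooth surface, and Balogh \cite{Bal} studies their size in low regularity. Barilari, Bellini and Pinamonti \cite{BBP} observed that a center manifold gives a horizontal curve through a degenerate characteristic point; this underlies Proposition~\ref{prop:local}(ii). For characteristic foliations in contact topology we refer to \cite{Gir,Gei}. Closing a trajectory by tilting the field in a flow box is a classical device, see \cite{Pei}. The iteration in Lemma~\ref{lem:fold} is modelled on the von Koch curve.

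\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects basic facts. Section~\ref{sec:local} proves Proposition~\ref{prop:local} and describes the leaves near an arbitrary characteristic point. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:global}. Theorem~\ref{thm:sphere} is proved in Section~\ref{sec:spheres}, and from Section~\ref{sec:global} it needs only Lemma~\ref{lem:diam}. Section~\ref{sec:examples} contains the examples, including the proof of Theorem~\ref{thm:sharp}. The appendices state the classical results that we use.

\section{Preliminaries}\label{sec:prelim}

Up to the end of Section~\ref{sec:spheres}, the surface $S$ is of class $C^2$, and we write $\Sigma=\Sigma(S)$. We extend $g$ to a Riemannian metric on $M$. Horizontal curves keep their length, which is therefore locally comparable to the Euclidean length in any chart of $S$. Topological notions always refer to the manifold topology.

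Given a local contact form $\omega$ and a local $C^1$ area form $\Omega$ on $S$, the equation
\begin{equation}\label{eq:cvf}
\Omega(X,\cdot)=\omega|_S
\end{equation}
defines a $C^1$ vector field $X$, called a \emph{characteristic vector field}. Its zeros are the characteristic points, and its other trajectories run along the leaves. Differentiating \eqref{eq:cvf} at $p\in\Sigma$ gives $\tr DX(p)\,\Omega_p=d\omega|_{D_p}$. Hence
\begin{equation}\label{eq:trace}
\tr DX(p)\neq0\qquad\text{for all } p\in\Sigma.
\end{equation}

Each regular point is the centre of a \emph{flow box}, a closed rectangle with $C^1$ coordinates $(t,s)$ in which $X=\partial_t$. Along a horizontal curve in a flow box, $s$ is Lipschitz with zero derivative, hence constant. So a horizontal curve issued from a regular point moves continuously in the arclength parameter of its leaf until it reaches $\Sigma$. It can reach $\Sigma$ only at the end of a finite semi-leaf.

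\begin{lemma}\label{lem:lsc}
If $S$ is compact, then $d_S$ is lower semicontinuous on $S\times S$. If moreover $d_S$ is finite, then $(S,d_S)$ is complete and geodesic.
\end{lemma}

\begin{proof}
The sub-Riemannian distance of $M$ induces the manifold topology. Its rectifiable curves are the reparametrised horizontal curves, with the same length \cite[Ch.~3]{ABB}. By the Arzel\`a--Ascoli theorem and the semicontinuity of length \cite[Ch.~2]{BBI}, a sequence of constant speed horizontal curves in $S$ of length at most $L$ subconverges to a horizontal curve in $S$ of length at most $L$. This gives the semicontinuity of $d_S$ and the existence of minimisers. A $d_S$-Cauchy sequence $x_n$ converges in $S$ to a point $x$, and $d_S(x_n,x)\leq\liminf_m d_S(x_n,x_m)$ tends to $0$.
\end{proof}

\section{Local study near the characteristic set}\label{sec:local}

We first prove the metric estimates of Proposition~\ref{prop:local}. We then combine them with a topological normal form.

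\subsection{Proof of Proposition~\ref{prop:local}}
We work in a chart centred at $p$, with a characteristic vector field $X=(X^1,X^2)$, and we set $A=DX(p)$. The velocity $V=(V_1,V_2)$ of a nonconstant trajectory never vanishes and satisfies $\dot V=DX\cdot V$.

(i) Suppose that $\det A>0$. By \eqref{eq:trace}, up to changing the sign of $X$, both eigenvalues of $A$ have negative real part. Hence there are a scalar product on $\R^2$ and $c>0$ such that $\langle DX\cdot W,W\rangle\leq-c|W|^2$ for all $W$, at all points near $p$. Along a trajectory in a small neighbourhood $U$ we get $|V(t)|\leq e^{-ct}|V(0)|$. Its Euclidean length is at most $c^{-1}\sup_U|X|$, which tends to $0$ as $U$ shrinks.

Suppose now that $\det A\leq0$. By \eqref{eq:trace}, after a linear change of coordinates and the multiplication of $X$ by a constant, $A=\diag(\lambda,-1)$ with $\lambda\geq0$. Let $U=[-\rho,\rho]^2$ be so small that the entries of $DX-A$ are at most $1/10$ in absolute value on $U$. Then
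\[
\frac12\frac{d}{dt}\big(V_1^2-V_2^2\big)\geq V_2^2-\frac1{10}\big(|V_1|+|V_2|\big)^2 .
\]
The right-hand side is positive whenever $|V_1|=|V_2|$. So $V_1^2-V_2^2$ vanishes at most once along a leaf arc in $U$. The arc is thus made of at most two pieces, each a $1$-Lipschitz graph over one of the axes. Its Euclidean length is at most $4\sqrt2\,\rho$.

(ii) If $\det A\neq0$, then $p$ is isolated in $\Sigma$ and there is nothing to prove. Otherwise we may assume that $A=\diag(0,-1)$. By Proposition~\ref{prop:center}, $X$ is tangent to a $C^1$ graph $y=\psi(x)$ with $\psi(0)=\psi'(0)=0$. The function $X^2(x,y)-\psi'(x)X^1(x,y)$ vanishes on this graph. Near $p$ its $y$-derivative is close to $-1$, so it vanishes nowhere else. Hence the graph contains all the characteristic points near $p$.

The graph is horizontal: at a regular point its tangent line is spanned by $X$, and at a characteristic point every vector tangent to $S$ is in $D$. Thus $d_S(p,q)=O(|q-p|)$ for $q\in\Sigma$ near $p$. \qed

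\subsection{Boxes and hyperbolic sectors}
By \eqref{eq:trace} and Proposition~\ref{prop:center}, each $p\in\Sigma$ has arbitrarily small compact neighbourhoods $Q$, with continuous coordinates $(u,v)\in[-1,1]^2$ centred at $p$, in which the flow of a suitable characteristic vector field is that of
\begin{equation}\label{eq:model}
\dot u=\phi(u),\qquad \dot v=-v,
\end{equation}
where $\phi$ is $C^1$ and $\phi(0)=0$. We call $Q$ a \emph{box} if, in addition, it lies in the neighbourhood given by Proposition~\ref{prop:local} for $\eps=1/2$. The characteristic points of $Q$ are the points $(u,0)$ with $\phi(u)=0$.

\begin{lemma}\label{lem:K}
If $S$ is compact, there is a compact set $K\subset S\setminus\Sigma$ that meets every leaf arc of length $1$.
\end{lemma}

\begin{proof}
Otherwise there are leaf arcs $\gamma_n$ of length $1$ within Riemannian distance $1/n$ of $\Sigma$. We may assume that their midpoints converge to some $p\in\Sigma$. Let $Q$ be a box at $p$. For large $n$, both halves of $\gamma_n$ start in the interior of $Q$ and, having length $1/2$, leave $Q$. As $|u|$ is monotone along the trajectories of \eqref{eq:model}, one of the halves leaves through $\{|v|=1\}$. This compact set is disjoint from $\Sigma$, a contradiction.
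\end{proof}

The rest of this section is needed only for Theorem~\ref{thm:criterion}.

\begin{definition}
A \emph{hyperbolic sector} at $q\in\Sigma$ is the germ at $q$ of a topologically embedded square $\{0\leq a,b\leq1\}\subset S$, whose only characteristic point is the corner $q=(0,0)$, and in which the leaves run along the level sets of $ab$.

A \emph{bank} is a non-periodic leaf together with one of its two sides. A \emph{half-transversal} of a bank is a short $C^1$ arc transverse to the foliation, which starts from the leaf on the chosen side. We identify it with $[0,1)$.

A bank has two \emph{ends}. An end is \emph{infinite} if the corresponding semi-leaves are. Otherwise it has a limit point $q$. It is then \emph{hyperbolic} if it borders a hyperbolic sector at $q$ lying on the chosen side, and \emph{parabolic} if it does not.
\end{definition}

\begin{lemma}\label{lem:ends}
Let $q=(u_0,0)$ be a characteristic point in the interior of a box.
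\begin{enumerate}[(i)]
\item The quadrants $\{u\geq u_0,\ \pm v\geq0\}$ are hyperbolic sectors if $\phi>0$ on some interval $(u_0,u_0+\eps)$. The quadrants $\{u\leq u_0,\ \pm v\geq0\}$ are hyperbolic sectors if $\phi<0$ on some interval $(u_0-\eps,u_0)$. There are no other hyperbolic sectors at $q$.
\item Let a bank have a parabolic end at $q$. Consider the semi-leaves issued from the points $t$ of a half-transversal in the direction of that end. For small $t$ they have uniformly bounded length, and their limit points tend to $q$ as $t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider the ends at $q$ that lie in $\{u>u_0\}$, or that lie in $\{u=u_0\}$ and have $\{u>u_0\}$ as chosen side.

Suppose that $\phi>0$ on some $(u_0,u_0+\eps)$. To the right of $u_0$, the flow of $\phi$ is locally conjugate to that of $\dot a=a$, so the two quadrants are hyperbolic sectors. The only semi-leaves in $\{u\geq u_0\}$ converging to $q$ run along the three half-axes. Thus each end under consideration borders exactly one of the two quadrants.

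Otherwise there are $u_1>u_0$ arbitrarily close to $u_0$ with $\phi(u_1)\leq0$. The rectangles $[u_0,u_1]\times[-\rho,\rho]$ are forward invariant, and every trajectory in them converges. No nonconstant trajectory in $\{u\geq u_0\}$ tends to $q$ in negative time. Hence each end under consideration enters every such rectangle in positive time, and so do the nearby semi-leaves on the chosen side. They never leave it, and their length inside it is at most $1/2$. The rectangles are arbitrarily small, so the end borders no hyperbolic sector, and (ii) holds.
\end{proof}

A compact surface may have infinitely many hyperbolic sectors. The next lemma will replace the finiteness of $\Sigma$.

\begin{lemma}\label{lem:finite}
If $S$ is compact, then all but finitely many hyperbolic sectors are bordered by a bank whose other end is parabolic.
\end{lemma}

\begin{proof}
Cover $\Sigma$ by the interiors of finitely many boxes. In one of them, consider a sector at $(u_0,0)$, say on the side $u\geq u_0$. Suppose that $\phi$ has a zero in $(u_0,1)$, and let $u_1$ be the first one. The sector is bordered by a bank of the leaf $(u_0,u_1)\times\{0\}$. As $\phi>0$ on $(u_0,u_1)$, the end of this bank at $(u_1,0)$ is parabolic by Lemma~\ref{lem:ends}(i). If there is no such zero, then $u_0$ is the largest zero of $\phi$ in $(-1,1)$. So there are at most four exceptions in each box.
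\end{proof}

\section{Global study of the induced distance}\label{sec:global}

In this section $S$ is compact and connected, and we prove Theorem~\ref{thm:criterion}. We begin by showing that a bound on the leaves gives a bound on the diameter.

\begin{lemma}\label{lem:diam}
If all semi-leaves have length at most $L<+\infty$, then $d_S$ is bounded.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:local}(ii) and compactness, there are $p_1,\dots,p_m\in\Sigma$ such that every point of $\Sigma$ is within $d_S$-distance $1$ of some $p_i$. The sets $F_i=\{d_S(p_i,\cdot)\leq L+1\}$ then cover $S$, and they are closed by Lemma~\ref{lem:lsc}. As $S$ is connected, any two of them are joined by a sequence of distinct $F_i$ in which consecutive sets meet. Hence $d_S\leq2m(L+1)$.
\end{proof}

\subsection{Chains and sided contours}
Each hyperbolic sector is bordered by exactly two ends of banks, and each hyperbolic end borders exactly one sector.

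\begin{definition}\label{def:chain}
Join two ends of banks whenever they border the same hyperbolic sector. The resulting maximal sequences of banks are the \emph{chains}. A cyclic chain is a \emph{sided contour}, and the other chains are \emph{open}.
\end{definition}

A sided contour $\Gamma$ traces a closed curve in $S$, which we also denote by $\Gamma$. For an oriented foliation of an oriented surface, this is the notion used in \cite[Sec.~5]{BBC}.

A chain has at most two parabolic ends. By Lemma~\ref{lem:finite}, it follows that \emph{every chain has finitely many banks, and only finitely many chains contain a sector and have no parabolic end}. In particular, there are finitely many sided contours. An open chain has two free ends, each parabolic or infinite. All the leaves of a chain, with their limit points, lie in one class.

\begin{remark}\label{rem:follow}
Nearby leaves follow a chain. Indeed, take half-transversals at two points of the chain, and cover the part of the chain between them by finitely many halves of flow boxes and hyperbolic sectors. For small $t>0$, a leaf arc then joins the point $t$ of the first half-transversal to a point $t'$ of the second. The map $t\mapsto t'$ extends to a homeomorphism between neighbourhoods of $0$ in $[0,1)$. As $t\to0$ these arcs converge to that part of the chain, and their lengths stay bounded by Proposition~\ref{prop:local}(i).
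\end{remark}

\begin{lemma}\label{lem:chains}
Assume that every leaf has a limit point.
\begin{enumerate}[(i)]
\item If there is a sided contour, then there is an infinite semi-leaf.
\item Every open chain has a parabolic end.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that there is no periodic leaf. For each sided contour $\Gamma$, fix a half-transversal of one of its banks. Following $\Gamma$ once defines an increasing return map $P$ near $0$, which fixes only $0$. We choose the direction of travel and $\delta>0$ so that $0<P(t)<t$ on $(0,\delta)$. Say that a semi-leaf \emph{spirals} to $\Gamma$ if it crosses $(0,\delta)$ in this direction. It then crosses at points $P^n(t)\to0$, so it is infinite. This proves (i). Note also that every semi-leaf close enough to a spiralling one spirals.

Let $\gamma$ be an infinite semi-leaf, and let $\Lambda(\gamma)=\bigcap_{\tau}\overline{\gamma([\tau,\infty))}$ be its limit set. The regular points of $\Lambda(\gamma)$ form a union of leaves, which is nonempty by Lemma~\ref{lem:K}. Say that $\gamma$ \emph{accumulates} on a bank if it crosses a half-transversal at points $t_n>0$ with $t_n\to0$. The crossing times then tend to infinity. As $\gamma$ is not periodic, it accumulates on a bank of each leaf in $\Lambda(\gamma)$.

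If $\gamma$ accumulates on a bank, then by Remark~\ref{rem:follow} it accumulates on every bank of its chain. We make two observations about this chain.
\begin{itemize}[-]
\item It has no parabolic end. Otherwise, by Lemma~\ref{lem:ends}(ii), the leaf of $\gamma$ would terminate within a bounded length of each crossing. This cannot happen ahead, since $\gamma$ is infinite, nor behind, since the crossing times tend to infinity.
\item If it is a sided contour $\Gamma$, then $\gamma$ spirals to $\Gamma$. Otherwise $\gamma$ crosses $(0,\delta)$ at points $t_n\to0$ in the opposite direction. Travelling backwards from $t_n$, the leaf follows $\Gamma$ forever, at a distance that tends to $0$ as $n\to\infty$. Hence $\gamma(0)\in\Gamma$. This is absurd, because the leaves of $\Gamma$ have finite length.
\end{itemize}

We claim that every infinite semi-leaf spirals. Call \emph{stray} one that does not. A stray semi-leaf accumulates only on open chains with two infinite ends. Such a chain contains a sector, because every leaf has a limit point. Hence there are finitely many such chains, and the limit set of a stray semi-leaf contains finitely many leaves.

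Suppose that stray semi-leaves exist, and choose one, $\gamma$, for which this number of leaves is smallest. Let $\gamma'$ be a semi-leaf at a free end of a chain on which $\gamma$ accumulates. Then $\gamma'$ is infinite and lies in $\Lambda(\gamma)$. It is stray as well. Indeed, if it spiralled to $\Gamma$, then $\Lambda(\gamma)$ would contain points of $(0,\delta)$ tending to $0$, and $\gamma$ would accumulate on $\Gamma$. Since $\Lambda(\gamma')\subset\Lambda(\gamma)$, minimality gives $\gamma'\subset\Lambda(\gamma')$.

Let $T$ be an open transversal through $\gamma'(0)$. The set $\Lambda(\gamma')\cap T$ is nonempty and closed in $T$. It has no isolated point, since each of its points is a limit of distinct crossings of $\gamma'$. Hence it is uncountable. But finitely many leaves meet $T$ in a countable set. This contradiction proves the claim.

Finally, suppose that an open chain has two infinite ends. Both of them spiral. By Remark~\ref{rem:follow}, the leaves that follow the chain closely spiral at both extremities. They have no limit point, contrary to the assumption.
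\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}(a)}
Suppose that there is an infinite semi-leaf $\gamma$. If it is periodic, its leaf is a class, and $d_S$ is not finite. If not, every horizontal curve in $S$ from $\gamma(t)$ to $\gamma(0)$ covers $\gamma([0,t])$. Then $d_S(\gamma(0),\gamma(t))=t$ for all $t$, and $d_S$ is unbounded.

Suppose instead that all semi-leaves are finite. By Lemma~\ref{lem:chains}(i), every chain is open, and its two free ends are parabolic. Apply Remark~\ref{rem:follow} and Lemma~\ref{lem:ends}(ii) to the two banks of any leaf. They show that the length of the leaf through $x$ is a locally bounded function of $x\in S\setminus\Sigma$. It is therefore bounded on the set $K$ of Lemma~\ref{lem:K}, while a leaf that misses $K$ has length at most $1$. Lemma~\ref{lem:diam} concludes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:criterion}(b)}
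A leaf without limit points is a class by itself. So we assume from now on that every leaf has a limit point, and we prove \eqref{eq:count}.

The union $G$ of the sided contours is a finite graph embedded in $S$. Let $N$ be a closed regular neighbourhood of $G$, so that $N\setminus G$ is a disjoint union of half-open annuli. No leaf converges to the vertex of a hyperbolic sector from its interior. Hence, for each sided contour $\Gamma$, one of these annuli runs along the banks and through the sectors of $\Gamma$. Call it $A_\Gamma$. Distinct contours give distinct annuli, and we take $N$ so thin that they contain no characteristic point. The circle $Z_\Gamma=A_\Gamma\cap\partial N$ is homotopic to $\Gamma$. Set
\[
A=\bigcup_\Gamma A_\Gamma,\qquad Z=\bigcup_\Gamma Z_\Gamma .
\]

\begin{lemma}\label{lem:closed}
Let $x_n\to x$ in $S$. Assume that $x\notin G$, or that no $x_n$ lies in $A$. Then $x_n$ is in the class of $x$ for all large $n$.
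\end{lemma}

\begin{proof}
It is enough to prove this along a subsequence. Consider first a bank that is not part of a sided contour. Its chain has a parabolic end, by Lemma~\ref{lem:chains}(ii). By Remark~\ref{rem:follow}, Lemma~\ref{lem:ends}(ii) and Proposition~\ref{prop:local}(ii), the leaves crossing a half-transversal close to $0$ are in the class of the limit point of that end. So they are in the class of the bank.

Let $x$ be regular. In a flow box at $x$, we may assume that the $x_n$ all lie on the segment of leaf through $x$, or all on one side of it. The first case is trivial. In the second, the corresponding bank is not part of a sided contour, for otherwise $x\in G$ and $x_n\in A$ for large $n$. The previous paragraph then applies.

Let $x\in\Sigma$, and write $x_n=(u_n,v_n)$ in a box at $x$. If the forward trajectory of $x_n$ stays in the box, it converges to a characteristic point of the box, which is in the class of $x$. So we may assume that all these trajectories leave the box, say through $\{u=1\}$. Then $u_n>0$ and $\phi>0$ on $[u_n,1]$, hence $\phi>0$ on $(0,1]$. The exit points converge to $(1,0)$, whose leaf has limit point $x$. If $v_n=0$, we are done. Otherwise we may assume that all $v_n$ have the same sign, so that the $x_n$ lie inside one hyperbolic sector at $x$. As before, this sector is not part of a sided contour. The first paragraph applies to the bank through $(1,0)$ that borders it.
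\end{proof}

\begin{lemma}\label{lem:components}
The number of classes equals the number of connected components of $S\setminus Z$.
\end{lemma}

\begin{proof}
For $x\in S\setminus A$, let $c(x)$ be the class of $x$. For $x\in A_\Gamma\setminus Z_\Gamma$, let $c(x)$ be the class of $\Gamma$. The closure of $A_\Gamma$ is $A_\Gamma\cup\Gamma$, so Lemma~\ref{lem:closed} shows that $c$ is locally constant on $S\setminus Z$. Every class is a value of $c$, since it contains a characteristic point. Hence there are at most as many classes as components.

Conversely, for $x\in S\setminus A$ let $F(x)$ be the component of $S\setminus Z$ containing $x$. For $x\in A_\Gamma$, let $F(x)$ be the component adjacent to $Z_\Gamma$ from outside $N$. The map $F$ is locally constant on $S\setminus G$, and its restriction to $S\setminus A$ is locally constant too. It is onto, because a component that meets $A_\Gamma$ contains $\Gamma$. It remains to show that $F$ is constant along every horizontal curve $\sigma$ in $S$.

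For this it suffices to check that, if $\sigma(t_0)\in G$, then $\sigma(t)\notin A$ for $t$ near $t_0$. For such $t$ the curve avoids $Z$. If it met $A_\Gamma$, it would have a subarc contained in $A_\Gamma$ except for one endpoint on $\Gamma$. This subarc runs in a single leaf, which is not in $G$. Its endpoint is therefore a characteristic point, reached from the interior of a hyperbolic sector. This is impossible.
\end{proof}

We finish the proof using homology with coefficients in $\Z/2$. By Lefschetz duality, the number of components of $S\setminus Z$ is $\dim H_2(S,Z)$. In the exact sequence
\[
0\to H_2(S)\to H_2(S,Z)\to H_1(Z)\to H_1(S),
\]
the space $H_2(S)$ has dimension $1$, the space $H_1(Z)$ has dimension $k$, and the last map sends $[Z_\Gamma]$ to $[\Gamma]$. Together with Lemma~\ref{lem:components}, this gives \eqref{eq:count}. \qed

\section{Spheres in tight contact manifolds}\label{sec:spheres}

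Theorem~\ref{thm:sphere} rests on the following consequence of tightness.

\begin{lemma}\label{lem:wander}
Let $S$ be a $C^2$ sphere in a tight contact 3-manifold. Every regular point $q$ is the centre of arbitrarily small flow boxes that no semi-leaf visits twice.
\end{lemma}

\begin{proof}
Replace $M$ by a tubular neighbourhood of $S$. It is tight and simply connected, so $D=\ker\omega$ for a global contact form $\omega$. Write $S=\iota(\mathbb S^2)$ for a $C^2$ embedding $\iota$, and fix a smooth area form $\Omega$ on $\mathbb S^2$. For an embedding $j:\mathbb S^2\to M$ and a 1-form $\alpha$ on $M$, define $X_{j,\alpha}$ by $\Omega(X_{j,\alpha},\cdot)=j^*\alpha$. We identify $S$ with $\mathbb S^2$ and put $X=X_{\iota,\omega}$.

Take a small flow box $B=[-\tau,\tau]\times[-1,1]$ of $X$ centred at $q$, with $\Omega(\partial_s,\partial_t)>0$. Choose a smooth compactly supported 1-form $\eta$ on $M$ such that
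\[
\iota^{-1}(\supp\eta)\subset\operatorname{int}B,\qquad \iota^*\eta(X)\geq0,\qquad \iota^*\eta(X)>0\ \text{ at } q.
\]
For instance, multiply a form that is positive on $X(q)$ by a bump function. Set $\omega_\lambda=\omega+\lambda\eta$ and $Y=X_{\iota,\eta}$, so that $X_{\iota,\omega_\lambda}=X+\lambda Y$. Since $\Omega(Y,X)=\iota^*\eta(X)$, we have $ds(Y)\geq0$ on $B$, with strict inequality at $q$.

Fix $\lambda_0>0$ so small that the following hold for $|\lambda|\leq\lambda_0$. The form $\omega_\lambda$ is contact, and $dt(X+\lambda Y)>0$ on $B$. Moreover, for $|s|\leq1/2$, the trajectory of $X+\lambda Y$ from $(-\tau,s)$ crosses the interior of $B$ and exits at a point $(\tau,h_\lambda(s))$ with $|h_\lambda(s)|<1$.

The coordinate $s$ is monotone along these trajectories. For $\lambda\neq0$ it cannot be identically zero, because $ds(Y)>0$ at $q$. Hence $h_{-\lambda_0}(0)<0<h_{\lambda_0}(0)$. By continuity, there is $\delta\in(0,1/2)$ such that
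\begin{equation}\label{eq:tilt}
h_{-\lambda_0}(s)<-\delta\quad\text{and}\quad h_{\lambda_0}(s)>\delta\qquad\text{for }|s|\leq\delta.
\end{equation}

We show that the flow box $[-\tau,\tau]\times[-\delta,\delta]$ has the required property. Suppose that a trajectory of $X$ crosses it twice. On a sphere, the heights of the successive crossings of $B$ by a trajectory form a monotone sequence. This is the usual consequence of the Jordan curve theorem, see \cite[Sec.~3.7]{Per}. So two \emph{consecutive} crossings of $B$ have heights $s_1,s_2\in[-\delta,\delta]$, possibly equal. The arc $\ell$ of the trajectory from $(\tau,s_1)$ to $(-\tau,s_2)$ meets $B$ only at its endpoints.

Let $j$ be a $C^\infty$ embedding sufficiently $C^2$-close to $\iota$. The smooth fields $X_{j,\omega_\lambda}$ are $C^1$-close to $X+\lambda Y$, uniformly for $|\lambda|\leq\lambda_0$. On a fixed neighbourhood of $\ell$ they do not depend on $\lambda$. So their trajectory from $(\tau,s_1)$ follows $\ell$ up to a point $(-\tau,s_2')$, with $s_2'$ close to $s_2$ and independent of $\lambda$. It then crosses $B$, and exits at a height $H(\lambda)$ that depends continuously on $\lambda$. By \eqref{eq:tilt}, we have $H(-\lambda_0)<s_1<H(\lambda_0)$. Hence $H(\lambda)=s_1$ for some $\lambda$.

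For this $\lambda$, the smooth sphere $j(\mathbb S^2)$ has a periodic leaf with respect to $\ker\omega_\lambda$. By Proposition~\ref{prop:contact}(i), $\ker\omega_\lambda$ is overtwisted. By Proposition~\ref{prop:contact}(ii), it is diffeomorphic to $D$, which is tight. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Cover the set $K$ of Lemma~\ref{lem:K} by $m$ flow boxes as in Lemma~\ref{lem:wander}, so small that each crossing has length at most $1$. Let $\gamma:[0,b)\to S$ be a semi-leaf. It visits each flow box at most once, so $\gamma^{-1}(K)$ is covered by at most $m$ intervals of length at most $1$. Their complement in $[0,b)$ consists of at most $m+1$ intervals, each of length at most $1$ by Lemma~\ref{lem:K}. Thus $b\leq2m+1$. By Lemma~\ref{lem:diam} the distance $d_S$ is bounded, and by Lemma~\ref{lem:lsc} the space $(S,d_S)$ is complete and geodesic.
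\end{proof}

\section{Examples and sharpness of the regularity}\label{sec:examples}

The Heisenberg structure on $\R^3$ is given by
\[
\omega=dz+\beta_*,\qquad \beta_*=\tfrac12(y\,dx-x\,dy),\qquad g=(dx^2+dy^2)|_{\ker\omega}.
\]
A horizontal curve has the Euclidean length of its projection to the $(x,y)$-plane. We denote by $(r,\theta)$ the polar coordinates of this plane. On a graph $z=c+w(x,y)$ the contact form restricts to $\beta_*+dw$, and the characteristic vector field for $\Omega=dx\wedge dy$ is
\[
X_w=\Big(w_y-\frac x2\Big)\partial_x-\Big(w_x+\frac y2\Big)\partial_y .
\]
For $w=f(r)\,xy$, both axes are invariant under $X_w$, and along the trajectories
\begin{equation}\label{eq:radial}
r\dot r=f(r)(x^2-y^2)-\frac{r^2}{2}.
\end{equation}

\subsection{Spheres with prescribed caps}\label{sec:caps}
Let $w$ be a $C^1$ function supported in the open unit disk, and let $c>\max|w|$. Take a smooth convex sphere of revolution about the $z$-axis that contains the two disks $\{r\leq2,\ z=\pm c\}$. Replace the upper disk by the graph of $c+w$. Replace the lower one by the image of this graph under the Heisenberg isometry $(x,y,z)\mapsto(x,-y,-z)$. We obtain an embedded sphere $S_w$, as regular as $w$.

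On the belt between the two caps we have $\omega(\partial_\theta)=-r^2/2\neq0$. So the belt has no characteristic point, and its leaves cross it from one cap to the other, transversally to the parallels.

For example, take $w=f(r)xy$, where $f$ is smooth, supported in $(0,1)$, and $0\leq f\leq1/2$. By \eqref{eq:radial}, the zeros of $X_w$ are the origin and the points $(x,0)$ with $f(|x|)=1/2$. The characteristic set of $S_w$ can thus contain segments or Cantor sets. Theorem~\ref{thm:sphere} applies to all these spheres, since the Heisenberg structure is tight \cite{Ben}.

\subsection{Proof of Theorem~\ref{thm:sharp}}
For a smooth form $\beta=a\,dx+b\,dy$ on the plane, let $[\beta]=\sup\|D(a,b)\|$, where $\|\cdot\|$ is the operator norm. Thus $[dw]$ is the Lipschitz constant of $\nabla w$.

The form $\beta_0=y\,dx=\beta_*+d(xy/2)$ corresponds to the field $-y\,\partial_y$, which attracts the plane to the $x$-axis. We first fold this axis into a very long curve, keeping $[\,\cdot\,]$ bounded. We then add a slow drift, which makes the leaves travel along the curve.

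\begin{lemma}\label{lem:fold}
There is a constant $C_0$ with the following property. For every open disk $B$ centred on the $x$-axis, there is a smooth area-preserving diffeomorphism $\Phi$ of the plane, compactly supported in $B$, such that $[\Phi_*\beta_0]\leq C_0$ and the image under $\Phi$ of the diameter $B\cap\{y=0\}$ has length greater than $1$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the open unit disk and $I=\Delta\cap\{y=0\}$. For a disk $B$ of centre $(a,b)$ and radius $\rho$, let $\sigma(x,y)=(a+\rho x,b+\rho y)$. If $\Psi$ is a diffeomorphism supported in $\Delta$, then $\Psi^B=\sigma\Psi\sigma^{-1}$ is supported in $B$. The operation $\beta\mapsto\rho^2\sigma_*\beta$ preserves $[\,\cdot\,]$ and sends $\beta_0$ to $(y-b)\,dx$. Hence
\begin{equation}\label{eq:scale}
\big[\Psi^B_*\big((y-b)\,dx\big)\big]=[\Psi_*\beta_0].
\end{equation}
It therefore suffices to find area-preserving diffeomorphisms $\Phi_n$, compactly supported in $\Delta$, such that $[\Phi_{n*}\beta_0]$ is bounded and the length $L_n$ of $\Phi_n(I)$ tends to infinity.

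For $i=1,2,3$, let $b_i=i/5$ and $J_i=[-\frac12,\frac12]\times\{b_i\}$. We first construct $\Phi_1$ so that
\begin{equation}\label{eq:generator}
J_i\subset\Phi_1(I),\qquad \Phi_{1*}\beta_0=(y-b_i)\,dx\ \text{ near }J_i .
\end{equation}
We use the area-preserving flows of fields $H_y\partial_x-H_x\partial_y$, with $H$ compactly supported in $\Delta$. The three segments from $(b_i,0)$ to $(0,b_i)$ are disjoint. Take $H=b_i(x+y)$ near the $i$-th segment, and let $\Theta$ be the time-one map. Near $(b_i,0)$ it is the translation that sends this point to $(0,b_i)$. So $\Theta(I)$ contains a neighbourhood of $(0,b_i)$ in $J_i$, and $\Theta_*\beta_0=(y-b_i)\,dx$ near $(0,b_i)$.

Next take $H=x(y-b_i)$ near each $J_i$, and let $\Psi$ be the time-$T$ map. The backward flow sends $J_i$ into itself. Thus, on a neighbourhood of $J_i$,
\[
\Psi^{-1}(x,y)=\big(e^{-T}x,\ b_i+e^{T}(y-b_i)\big),
\]
and this map preserves $(y-b_i)\,dx$. For large $T$, the map $\Phi_1=\Psi\circ\Theta$ satisfies \eqref{eq:generator}. Put $C_0=[\Phi_{1*}\beta_0]$.

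Cut each $J_i$ into $m$ equal segments, and consider the $3m$ open disks that have these segments as diameters. Fix $m$ so large that the disks are disjoint, and lie in $\Delta$ and in the neighbourhoods of \eqref{eq:generator}. Define $\Phi_{n+1}$ as $\Phi_1$ followed by the maps $\Phi_n^B$, for $B$ ranging over these disks. Outside the disks, $\Phi_{(n+1)*}\beta_0=\Phi_{1*}\beta_0$. In a disk $B$ on $J_i$, it equals $\Phi^B_{n*}((y-b_i)\,dx)$. By \eqref{eq:scale} and induction, $[\Phi_{n*}\beta_0]\leq C_0$ for all $n$. The disks have radius $1/(2m)$, so $L_{n+1}\geq3m\cdot L_n/(2m)=\frac32L_n$.
\end{proof}

\begin{lemma}\label{lem:plug}
There is a constant $C_1$ with the following property. Let $R>0$, and let $E$ be a compact subset of the circle $\{r=R\}$ disjoint from the $y$-axis. Then there are $R'\in(0,R/2)$ and a smooth function $w$, compactly supported in $\{R'<r<R\}$, such that $[dw]\leq C_1$ and
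\begin{enumerate}[(i)]
\item $X_w$ vanishes only at the origin, and the annulus $\{R'\leq r\leq R\}$ is filled by trajectories that cross it from the outer circle to the inner one;
\item the crossings that start in $E$ have length greater than $1$;
\item the two crossings that end on the $x$-axis have length greater than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may add the points $(\pm R,0)$ to $E$. Fix once and for all a smooth non-increasing function $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. For $0<\rho<R/2$ and $0\leq\eps\leq1/4$, set
\[
v_\eps=\Big(\frac12-\eps\Big)\big(\chi(r/R)-\chi(r/\rho)\big)\,xy .
\]
This function is supported in $\{\rho/2\leq r\leq3R/4\}$. By scaling, $[dv_\eps]\leq C':=[d(\chi(r)xy)]$. By \eqref{eq:radial}, the trajectories of $X_{v_\eps}$ satisfy $\dot r\leq-\eps r$. In the region $\{\rho\leq r\leq R/2\}$ we have
\begin{equation}\label{eq:drift}
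\beta_*+dv_\eps=\beta_0-\eps\,d(xy),\qquad X_{v_\eps}=-\eps x\,\partial_x-(1-\eps)y\,\partial_y .
\end{equation}

We choose first $\rho$, then a folding $\Phi$, and finally $\eps$. In the ring $\{R/2\leq r\leq R\}$, the field $X_{v_\eps}$ is independent of $\rho$ and depends continuously on $\eps\in[0,1/4]$. The $y$-axis is invariant, and $\dot r\leq-r/2$ on it. By continuous dependence and compactness, there is $\delta\in(0,R/4)$, independent of $\rho$ and $\eps$, such that the trajectory through any point of $\{r=R/2,\ |x|<\delta\}$ enters the ring at a point of $\{r=R\}\setminus E$. Put $\rho=\delta/4$ and $R'=\rho/4$.

The disks $B_\pm$ of centres $(\pm\delta/2,0)$ and radius $\delta/4$ lie in the region where \eqref{eq:drift} holds. Let $\Phi$ be the composition of the two maps that Lemma~\ref{lem:fold} gives for $B_+$ and $B_-$.

For $\eps>0$, a trajectory of $X_{v_\eps}$ from $E$ meets $\{r=R/2\}$ at a point $(x_0,y_0)$ with $|x_0|\geq\delta$. By \eqref{eq:drift}, it contains the arc
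\[
y=y_0\,(x/x_0)^{(1-\eps)/\eps},\qquad \delta/4\leq|x|\leq3\delta/4,\quad xx_0>0 .
\]
Here $x/x_0\leq3/4$. So, as $\eps\to0$, this arc converges in $C^1$ to the diameter of $B_+$ or $B_-$ on the $x$-axis, uniformly in the starting point. We can thus fix $\eps>0$ so small that the images of all these arcs under $\Phi$ have length greater than $1$, and also $\eps\,[\Phi_*d(xy)]\leq1$.

Let $\beta=\Phi_*(\beta_*+dv_\eps)$. Since $\Phi$ preserves area, $d\beta=d\beta_*$. Hence $\beta=\beta_*+dw$ for a smooth function $w$ on the plane that vanishes for $r\geq R$. On the connected complement of $B_+\cup B_-$ we have $dw=dv_\eps$, and so $w=v_\eps$ there. In particular, $w$ has the required support. In $B_\pm$ we have
\[
dw=\Phi_*\beta_0-\eps\,\Phi_*d(xy)-\beta_* .
\]
Therefore $[dw]\leq C_1:=\max\{C',C_0+2\}$.

Finally, $X_w=\Phi_*X_{v_\eps}$, which gives (i) and (ii). The crossings that end at $(\pm R',0)$ are images under $\Phi$ of segments of the $x$-axis. They start at $(\pm R,0)\in E$, which gives (iii).
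\end{proof}

The rotation by $\pi/2$ preserves $\beta_*$ and $[\,\cdot\,]$. So Lemma~\ref{lem:plug} also holds with the two axes exchanged. We apply the two versions alternately, in nested annuli.

Start with $R_0=1$ and $E_0=\emptyset$. Given $R_n$ and $E_n$, apply the lemma as stated if $n$ is even, and with the axes exchanged if $n$ is odd. This yields a function $w_n$ and a radius $R_{n+1}<R_n/2$. Let $E_{n+1}\subset\{r=R_{n+1}\}$ be the set of endpoints of the crossings of length at most $1$. It is compact, because $X_{w_n}$ is transverse to the two circles, and so the length of a crossing depends continuously on its endpoint. By (iii), it avoids the $x$-axis if $n$ is even, and the $y$-axis if $n$ is odd. The induction can therefore continue.

Let $w=\sum_nw_n$. The supports are disjoint, so the gradients of the partial sums are $C_1$-Lipschitz. Moreover $|\nabla w_n|\leq C_1R_n$ and $|w_n|\leq C_1R_n^2$, so the series converges in $C^1$. Thus $w$ is $C^{1,1}$, it is smooth off the origin, and $\nabla w(0)=0$.

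By (i), $X_w$ vanishes only at the origin, and every other trajectory crosses all the annuli in turn. If its crossing of the $n$-th annulus has length at most $1$, then it ends in $E_{n+1}$, and the next crossing has length greater than $1$ by (ii). Every nonconstant trajectory therefore converges to the origin with infinite length.

It follows that the sphere $S_w$ of Section~\ref{sec:caps} has exactly two characteristic points, that every leaf joins them, and that every semi-leaf is infinite. A horizontal curve in $S_w$ through a regular point can then never leave its leaf. This proves the theorem in the Heisenberg group.

For a general manifold, shrink $S_w$ by a dilation $(x,y,z)\mapsto(\lambda x,\lambda y,\lambda^2z)$ and transport it by a Darboux chart. On compact sets, a contactomorphism distorts the lengths of horizontal curves by a bounded factor. So all the stated properties are preserved. \qed

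\subsection{A torus with finite and unbounded distance}\label{sec:torus}
Take a smooth gradient-like field on a pair of pants, entering through two boundary circles and leaving through the third. Let its only zero be a saddle $p$, with local form $\dot a=a$, $\dot b=-2b$. Cap one entrance circle with a disk carrying a radial source $e$. This gives an annulus with an entrance circle $\R/\Z$, which a stable separatrix of $p$ crosses at $0$.

The trajectories from $(0,1)$ leave through an open arc $J$ of the exit circle, bounded by the two unstable separatrices. Those leaving outside $\overline J$ come from $e$. By the local form of the saddle, the transition map extends to a Lipschitz homeomorphism $h:[0,1]\to\overline J$. Glue the exit circle to the entrance circle by a diffeomorphism that sends $h(0)$ to $0$ and strongly contracts $\overline J$, so that the return map satisfies $0<P(t)\leq t/2$ on $(0,1]$.

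We obtain a smooth field $X$ on a torus $S$, with nonzero divergence at both zeros. By a standard construction \cite[Sec.~2.5]{Gei}, it is a characteristic vector field. Explicitly, fix a Riemannian metric on $S$ with area form $\Omega$, and consider on $S\times\R$ the form
\[
\omega=\Omega(X,\cdot)+d(z\dive X)+z\langle X,\cdot\rangle .
\]
Along $\{z=0\}$ one has $\omega\wedge d\omega=\big((\dive X)^2+|X|^2\big)\,dz\wedge\Omega$, so $\omega$ is contact near $S$. Choose any metric on its kernel.

Since $P(t)\leq t/2$, a trajectory crosses $(0,1)$ only finitely often in negative time, and then tends to $e$ or to $p$. So every leaf has a limit point. The only leaf from $p$ to $p$ is the one through $0$, and one of its banks forms the only sided contour. This contour crosses the circle $\R/\Z$ once, hence it is nonzero in $H_1(S;\Z/2)$. The forward semi-leaves from $(0,1)$ are infinite. By Theorem~\ref{thm:criterion}, $d_S$ is finite and unbounded.

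\appendix

\section{Normal forms near an equilibrium}

We use the Hartman--Grobman theorem, together with the topological classification of hyperbolic linear flows. We also use the center manifold theorem with its reduction principle. In the plane they read as follows; see \cite[Secs.~2.8 and~2.12]{Per}, \cite{KP}, and also \cite[App.~A]{BBC}.

\begin{proposition}\label{prop:center}
Let $X=(X^1,X^2)$ be a $C^1$ vector field near the origin of $\R^2$, with $X(0)=0$.
\begin{enumerate}[(i)]
\item If the eigenvalues of $DX(0)$ have nonzero real parts, then near the origin the flow of $X$ is $C^0$-conjugate to that of $\dot u=\pm u$, $\dot v=\pm v$. The signs are those of the real parts.
\item If $DX(0)=\diag(0,-1)$, then near the origin $X$ is tangent to the graph of a $C^1$ function $\psi$ with $\psi(0)=\psi'(0)=0$. Moreover, near the origin its flow is $C^0$-conjugate to that of $\dot u=X^1(u,\psi(u))$, $\dot v=-v$.
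\end{enumerate}
\end{proposition}

\section{Facts from contact topology}\label{app:tight}

We call a smoothly embedded disk \emph{overtwisted} if its boundary is horizontal and the framings of the boundary given by the disk and by $D$ agree. The distribution is \emph{overtwisted} if such a disk exists, and \emph{tight} otherwise. For the equivalence with the other usual definitions, see \cite[Secs.~4.5 and~4.6]{Gei}.

\begin{proposition}\label{prop:contact}
Let $M$ be a smooth 3-manifold.
\begin{enumerate}[(i)]
\item A contact distribution on $M$ is overtwisted if and only if some smooth embedded sphere has a periodic leaf.
\item Let $\omega_\lambda$, for $\lambda$ in a compact interval, be a smooth family of contact forms on $M$ that agree outside a compact set. Then any two of the distributions $\ker\omega_\lambda$ are related by a diffeomorphism of $M$.
\end{enumerate}
\end{proposition}

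In (i), a periodic leaf on a sphere bounds a disk that is transverse to $D$ along its boundary, and is therefore overtwisted. Conversely, a standard overtwisted disk is bounded by a periodic leaf and can be completed to a sphere; see \cite[Sec.~4.5]{Gei} and \cite[Sec.~1]{BB}. Part (ii) is Gray's stability theorem \cite[Sec.~2.2]{Gei}. The vector field in its proof vanishes where $\partial_\lambda\omega_\lambda=0$, so $M$ need not be compact.

\end{document}
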